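\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\As}{\mathcal{A}s}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Mag}{\mathcal{M}ag}
\newcommand{\Mgn}{\mathcal{M}ag_{N}}
\newcommand{\Mgom}{\mathcal{M}ag_{\omega}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{frontmatter}

\title{On the Poincar\'e-Birkhoff-Witt theorem over free operads:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holtkamp showed that the primitive elements of a free
$\Mgn$-algebra freely generate its shuffle algebra of planar trees.
His proof rests on a Leray theorem for algebras over operads. We
give a short proof which uses no structure theorem. By the binomial
formula, the powers of a single primitive element define a morphism
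from the shuffle algebra to power series in one variable, and one
coefficient of such a series excludes any given relation. The
cofreeness of the co-addition and the characteristic functions of
the operads $\Prim\Mgn$ follow.
\end{abstract}
\begin{keyword}
Operad \sep planar tree \sep shuffle \sep primitive \sep
Poincar\'e-Birkhoff-Witt

\MSC 16T05 \sep 17A50 \sep 18M70
\end{keyword}
\end{frontmatter}

\section*{Introduction}

The coalgebra structure of a free associative algebra is described
by the theorem of Poincar\'e-Birkhoff-Witt: in characteristic 0 it is
cofree cocommutative, with the Lie polynomials as cogenerators. This
description survives when associativity is dropped. Let $\Mgn$,
$2\leq N\leq\omega$, be the free operad with one generator $\vee^k$
in each finite arity $2\leq k\leq N$. Thus $\Mag_2=\Mag$ governs
non-associative algebras, and $\Mgom$ is the operad of Stasheff
polytopes. The free unitary $\Mgn$-algebra $A$ has a basis of planar
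trees. It carries the co-addition $\Delta$, whose transpose is a
commutative product $\sh$, the planar shuffle product
\cite{ger,hol}.

The main theorem of Holtkamp \cite[Section 5]{hol} says that
$(A,\sh)$ is the free commutative algebra on the space $W$ of
primitive elements. It leads to the formula
\begin{equation*}
\dim\Prim\Mgn(n)=(n-1)!\ c[N]'_n,
\end{equation*}
where the sequence $c[N]'_n$ is the logarithmic derivative of the
sequence counting the trees.

That $W$ generates is linear algebra, and here we follow \cite{hol}.
The difficulty is to see that there are no relations. In \cite{hol}
the algebra $(A,\sh)$ is given a co-magma structure, and Oudom's
version \cite{oud} of the Leray theorem is invoked. One could insert
a proof of the Leray theorem at this point. Hopf's argument (cf.\
\cite[Theorem 3C.4]{hat}) orders the generators by degree, adjoins
them one by one, and differentiates a minimal relation. Milnor and
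Moore \cite{mm} use an associated graded object. The proof by the
Eulerian idempotent (cf.\ \cite[Theorem 1.7.29]{gr}) is written for
coassociative coproducts, and the co-magma structure is not
coassociative. One can also work on the dual side, where Shestakov
and Umirbaev \cite[Theorem 3.2]{su} show that the ordered products of
primitive elements form a basis of a non-associative bialgebra (see
also \cite{per}).

The proof given here needs only the powers $w^k$ of one primitive
element at a time. The map
\begin{equation*}
e_w:(A,\sh)\to K[[t]],\qquad
f\mapsto\sum_{k\geq 0}\langle f,w^k\rangle\frac{t^k}{k!}
\end{equation*}
is multiplicative by the binomial formula. By choosing $w$ we can
prescribe the linear terms of the images of finitely many independent
primitive elements. So the lowest homogeneous part of a relation
between them would vanish identically. This step involves no
filtration, no ordering of generators, no iterated coproduct and no
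minimal counterexample.

The ingredients are classical. The elements $w^k/k!$ form a sequence
of divided powers (cf.\ \cite{swe}). Non-associative exponentials are
studied in \cite{ger} and \cite{mp}. In \cite{mp} it is deduced from
the Poincar\'e-Birkhoff-Witt theorem that the powers $w^k$ span the
bialgebra, whereas we start from the powers. The idea of integrating
tangent vectors comes from Cartier's theorem on the smoothness of
group schemes. The closest argument known to us is the proof of that
theorem in \cite[Lecture 25]{mum}, which forms Taylor expansions in
all tangent directions at once and compares them with a presentation
of the local ring. Our contribution is the reduction of Holtkamp's
theorem to one direction and one coefficient.

\medskip

In Section 1 we define the free $\Mgn$-algebras and their
co-addition.
\newline
In Section 2 we split off the primitive elements from the shuffle
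products and construct the maps $e_w$.
\newline
The theorem and its dual form are proved in Section 3, see Theorems
\ref{thmpbw} and \ref{thmdual}. They hold for every $N$ and over
every field of characteristic 0. No result of \cite{hol} is assumed.
\newline
In Section 4 we recover the characteristic functions and generating
series of the operads $\Prim\Mgn$.

\section{Trees and the co-addition}

Throughout, $K$ is a field of characteristic 0, $X$ is a finite or
countable set, and $N\in\N_{\geq 2}\cup\{\omega\}$. An integer $k$ is
called an allowed arity if $2\leq k\leq N$.

\subsection{Free $\Mgn$-algebras}

By a tree we mean a planar rooted tree whose leaves are labeled by
elements of $X$ and whose other vertices have allowed arities. The
trees with one vertex are the elements of $X$. We include the empty
tree, denoted by $1$. The degree of a tree is its number of leaves,
and its multidegree $\nu$ records how often each label occurs.

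Let $A=K\{X\}_N$ be the vector space with the trees as a basis. We
write $A^{(n)}$ and $A_\nu$ for its components of degree $n$ and of
multidegree $\nu$, and $\bar A$ for the span of the non-empty trees.
Each $A_\nu$ is finite dimensional, even if $X$ is infinite.

\begin{defn}
A unitary $\Mgn$-algebra is a vector space with an element $1$ and a
$k$-linear operation $\vee^k$ for each allowed $k$, such that
\begin{equation*}
\vee^k(a_1,\ldots,a_{i-1},1,a_{i+1},\ldots,a_k)
=\vee^{k-1}(a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_k)
\end{equation*}
for all $i$, where $\vee^1=\id$. We write $a\cdot b$ for
$\vee^2(a,b)$, so that $1\cdot a=a\cdot 1=a$. A tensor product of
such algebras is again one, with component-wise operations.
\end{defn}

On $A$, the operation $\vee^k$ discards the empty trees among its
arguments and grafts the others onto a new root. (If only one tree
remains, it is the result. If none remains, the result is $1$.) Every
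tree of degree $\geq 2$ is a grafting of non-empty trees in exactly
one way. Hence $A$ is the free unitary $\Mgn$-algebra on $X$.

\subsection{The co-addition}

The co-addition $\Delta:A\to A\otimes A$, called $\Delta_a$ in
\cite{hol}, is the morphism of unitary $\Mgn$-algebras with
$\Delta(x)=x\otimes 1+1\otimes x$ for $x\in X$. In particular
\begin{equation}\label{eqmult}
\Delta(1)=1\otimes 1,\qquad \Delta(a\cdot b)=\Delta(a)\cdot\Delta(b).
\end{equation}
We put $\Delta'(a)=\Delta(a)-a\otimes 1-1\otimes a$. The following
facts are standard (cf.\ \cite{ger,hol}).

\begin{lem}\label{lemdelta}
\begin{itemize}
\item[(i)] The map $\Delta$ is coassociative and cocommutative.
\item[(ii)] It preserves the multidegree, its matrix in the basis of
trees has integer entries, and
$\Delta'(\bar A)\subseteq\bar A\otimes\bar A$.
\end{itemize}
\end{lem}
\begin{pf}
Each of the two identities in (i) compares two morphisms which agree
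on $X$. For (ii), write a tree $T$ as an iterated grafting of its
leaves, replace each leaf $x$ by $x\otimes 1+1\otimes x$, and expand.
This gives
\begin{equation*}
\Delta(T)=\sum_{I}\ (T\vert I)\otimes(T\vert I^c),
\end{equation*}
where $I$ runs over the subsets of the set of leaves, and $T\vert I$
is obtained by substituting $1$ for the leaves outside $I$. Since
$T\vert I$ is a tree with set of leaves $I$, assertion (ii) follows.
\qed
\end{pf}

The space of primitive elements is
$W=\Prim A=\{w\in\bar A:\Delta'(w)=0\}$. By Lemma \ref{lemdelta} it
is the direct sum of its components $W_\nu$.

\section{Shuffles and powers of primitive elements}

Let $\langle\,,\rangle$ be the symmetric bilinear form on $A$ for
which the trees are orthonormal. On tensor powers of $A$ we use the
product form.

\begin{defn}
The shuffle product of $f,g\in A$ is the element $f\sh g\in A$ with
\begin{equation*}
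\langle f\sh g,a\rangle=\langle f\otimes g,\Delta(a)\rangle
\qquad\text{for all } a\in A.
\end{equation*}
We denote by $B$ the span of the products $f\sh g$ with
$f,g\in\bar A$.
\end{defn}

The product exists because the $A_\nu$ are finite dimensional. By
Lemma \ref{lemdelta}, $(A,\sh)$ is a commutative associative algebra
with unit $1$, graded by the multidegree.

The first proposition is the orthogonality observed in \cite{hol}.
Over a field like $\mathbb C$, a subspace may meet its orthogonal
space, so we include the passage to $\Q$.

\begin{prop}\label{propsplit}
We have an orthogonal direct sum $A=K1\oplus W\oplus B$. In
particular the form is non-degenerate on $W$, and $B^{(n)}$ is the
orthogonal complement of $W^{(n)}$ in $A^{(n)}$ for $n\geq 1$.
\end{prop}
\begin{pf}
Fix $\nu\neq 0$, and let $M$ be the integer matrix of
$\Delta':A_\nu\to(\bar A\otimes\bar A)_\nu$. For $f,g\in\bar A$ we
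have $\langle f\sh g,a\rangle=\langle f\otimes g,\Delta'(a)\rangle$.
Thus $W_\nu$ is the kernel of $M$, and $B_\nu$ is the image of its
transpose. These two spaces are orthogonal. For $K=\Q$ they are
complementary, because the form is positive definite. They remain
complementary over any $K$, because kernels, images and direct sums
commute with extension of scalars. The last assertions hold since the
form is non-degenerate on each $A_\nu$. \qed
\end{pf}

For $w\in W$, not necessarily homogeneous, we define powers by
$w^0=1$ and $w^{k+1}=w^k\cdot w$. They are taken with respect to
$\vee^2$, not $\sh$.

\begin{prop}\label{propcurve}
For each $w\in W$, the map
\begin{equation*}
e_w:(A,\sh)\to K[[t]],\qquad
e_w(f)=\sum_{k\geq 0}\langle f,w^k\rangle\frac{t^k}{k!},
\end{equation*}
is a morphism of unitary algebras. For $v\in W$ we have
$e_w(v)\equiv\langle v,w\rangle\,t \pmod{t^2}$.
\end{prop}
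\begin{pf}
We have
$(w^i\otimes w^j)\cdot\Delta(w)=w^{i+1}\otimes w^j+w^i\otimes w^{j+1}$.
So (\ref{eqmult}) and Pascal's rule give the binomial formula
\begin{equation*}
\Delta(w^k)=\sum_{i=0}^k\binom{k}{i}\ w^i\otimes w^{k-i}.
\end{equation*}
Pairing it with $f\otimes g$ and dividing by $k!$, we get
\begin{equation*}
\frac{\langle f\sh g,w^k\rangle}{k!}
=\sum_{i+j=k}\frac{\langle f,w^i\rangle}{i!}\,
\frac{\langle g,w^j\rangle}{j!},
\end{equation*}
that is, $e_w(f\sh g)=e_w(f)\,e_w(g)$. Moreover $e_w(1)=1$, as
$w^k\in\bar A$ for $k\geq 1$. The congruence holds because
$\langle v,1\rangle=0$ and $w^1=w$. \qed
\end{pf}

\begin{exmp}{\rm
Let $x\in X$. The associator $v=(x\cdot x)\cdot x-x\cdot(x\cdot x)$
is primitive. For $w=\alpha x+\beta v$ one finds
\begin{equation*}
e_w(x)=\alpha t,\qquad e_w(v)=2\beta t+\tfrac16\alpha^3t^3.
\end{equation*}
The two linear terms can be chosen freely, which is all we need. The
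higher terms never have to be computed.
}
\end{exmp}

\section{The Poincar\'e-Birkhoff-Witt theorem}

Let $S(W)$ be the symmetric algebra on $W$, i.e.\ the free unitary
$\Com$-algebra. Let $\pi:S(W)\to(A,\sh)$ be the morphism which
extends the inclusion of $W$. It preserves the multidegree.

\begin{thm}[Holtkamp]\label{thmpbw}
Let $N\in\N_{\geq 2}\cup\{\omega\}$, $A=K\{X\}_N$ and $W=\Prim A$.
\begin{itemize}
\item[(i)] The map $\pi$ is an isomorphism. In other words,
$(A,\sh)$ is freely generated by $W$.
\item[(ii)] Let $n\geq 2$, and let $(f_i)$ be a totally ordered basis
of $W^{(1)}\oplus\ldots\oplus W^{(n-1)}$ consisting of homogeneous
elements. Then the products
\begin{equation*}
f_{i_1}\sh\ldots\sh f_{i_k},\qquad i_1\leq\ldots\leq i_k,\qquad
\deg f_{i_1}+\ldots+\deg f_{i_k}=n,
\end{equation*}
form a basis of the orthogonal complement of $W^{(n)}$ in $A^{(n)}$.
\end{itemize}
\end{thm}
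\begin{pf}
1) By Proposition \ref{propsplit}, $A^{(n)}$ is spanned, for
$n\geq 1$, by $W^{(n)}$ and by shuffle products of elements of
smaller degree. Hence $\pi$ is surjective, by induction on $n$.

2) A non-zero element of $S(W)$ has the form $F(v_1,\ldots,v_r)$,
where $v_1,\ldots,v_r\in W$ are linearly independent and
$F\in K[z_1,\ldots,z_r]$ is non-zero. Give each $z_i$ the degree 1,
and let $F_k$ be the lowest non-zero homogeneous part of $F$. As $K$
is infinite, $F_k(\lambda_1,\ldots,\lambda_r)\neq 0$ for some
$\lambda_i\in K$. By Proposition \ref{propsplit}, the linear forms
$\langle v_i,-\rangle$ on $W$ are linearly independent. So there is a
$w\in W$ with $\langle v_i,w\rangle=\lambda_i$ for all $i$. Now
Proposition \ref{propcurve} gives
\begin{equation*}
\begin{split}
e_w\bigl(\pi(F(v_1,\ldots,v_r))\bigr)
&=F\bigl(e_w(v_1),\ldots,e_w(v_r)\bigr)\\
&\equiv F_k(\lambda_1,\ldots,\lambda_r)\ t^k\pmod{t^{k+1}},
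\end{split}
\end{equation*}
and this is not zero. Hence $\pi$ is injective, which proves (i).

3) By (i), $\pi$ maps $\bigoplus_{k\geq 2}S^k(W)$ isomorphically onto
$B$. A monomial of degree $n$ in homogeneous elements of $W$ has at
least two factors if and only if all its factors have degree $<n$.
Thus the products in (ii) form a basis of $B^{(n)}$, which is the
required complement by Proposition \ref{propsplit}. \qed
\end{pf}

Recall that the cofree conilpotent cocommutative coalgebra on $W$ is
the space $\Gamma(W)=\bigoplus_{k\geq 0}(W^{\otimes k})^{\Sigma_k}$
of symmetric tensors, with deconcatenation as comultiplication (cf.\
\cite[Appendix B]{qui}).

\begin{thm}[Holtkamp]\label{thmdual}
There is an isomorphism of coalgebras $(A,\Delta)\to\Gamma(W)$ which
is the identity on $W$. Thus $A$ is a cofree conilpotent
$\Com$-coalgebra, cogenerated by its primitive elements.
\end{thm}
\begin{pf}
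We pair $S^k(W)$ with $(W^{\otimes k})^{\Sigma_k}$ by
$\langle v_1\cdots v_k,\xi\rangle
=\langle v_1\otimes\ldots\otimes v_k,\xi\rangle$, and declare the
components for different $k$ to be orthogonal. The form on $W$ is
non-degenerate, and invariants are dual to coinvariants. So $S(W)$
and $\Gamma(W)$ are in perfect duality in each multidegree, where
both are finite dimensional. By construction, the product of $S(W)$
is adjoint to deconcatenation. Since $\sh$ is adjoint to $\Delta$,
the transpose $\pi^*:A\to\Gamma(W)$ of the algebra isomorphism $\pi$
is an isomorphism of coalgebras. An element $w\in W$ is orthogonal to
$\pi(S^k(W))$ for all $k\neq 1$, and therefore $\pi^*(w)=w$. \qed
\end{pf}

\begin{rem}{\rm
\begin{itemize}
\item[(i)] The operations $\vee^k$ with $k\geq 3$ play no role after
Section 1. We have used only Lemma \ref{lemdelta} and a unitary
product satisfying (\ref{eqmult}). So the same proof applies to the
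commutative versions of the operads $\Mgn$, with abstract trees as a
basis, and to $\As$, with words as a basis.
\item[(ii)] The hypothesis on $K$ cannot be dropped. The $p$-th
shuffle power of $x\in X$ is $p!$ times the sum of all trees with $p$
leaves labeled by $x$. It vanishes in characteristic $p$.
\end{itemize}
}
\end{rem}

\section{Characteristic functions and generating series}

Let $c[N]_n$ be the number of non-labeled planar rooted trees with
$n$ leaves whose other vertices have allowed arities. We put
\begin{equation*}
c(t)=\sum_{n\geq 1}c[N]_n\,t^n,\qquad
\log\bigl(1+c(t)\bigr)=\sum_{n\geq 1}\frac{c[N]'_n}{n}\,t^n,
\end{equation*}
where the second equation defines the numbers $c[N]'_n$. The
$\Sigma_n$-module $\Prim\Mgn(n)$ is the space of multilinear
primitive elements in $K\{x_1,\ldots,x_n\}_N$. We write $p_d$ for the
power sum symmetric functions and $\mu$ for the M\"obius function.

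We use one standard fact \cite[Chapter I, Appendix A]{mac}. If $E$ is
a homogeneous polynomial functor of degree $n$ in characteristic 0,
then the trace of ${\rm diag}(y_1,\ldots,y_m)$ on $E(K^m)$ is the
characteristic ${\rm ch}_n$ of the multilinear part of $E(K^n)$,
evaluated at $y_1,\ldots,y_m$. With it, the formulas of
\cite[Section 6]{hol} follow by the usual M\"obius inversion.

\begin{cor}
For all $N$ and all $n\geq 1$,
\begin{equation*}
{\rm ch}_n\bigl(\Prim\Mgn(n)\bigr)
=\frac1n\sum_{d\vert n}\mu(d)\ c[N]'_{n/d}\ p_d^{\,n/d}.
\end{equation*}
In particular $\dim\Prim\Mgn(n)=(n-1)!\ c[N]'_n$, and the exponential
generating series of $\Prim\Mgn$ is $\log(1+c(t))$.
\end{cor}
\begin{pf}
Let $X=\{x_1,\ldots,x_m\}$ with $m\geq n$, and put
$h(y)=\sum_\nu(\dim W_\nu)\,y^\nu$, where $y=(y_1,\ldots,y_m)$.
Linear substitutions of the generators commute with $\Delta$. So
$W^{(n)}$ is a homogeneous polynomial functor of degree $n$ in the
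span of $X$, and the part of degree $n$ of $h$ is the characteristic
we are looking for.

Counting labeled trees on the left and monomials on the right, we get
from Theorem \ref{thmpbw} that
\begin{equation*}
1+c(p_1)=\prod_\nu(1-y^\nu)^{-\dim W_\nu}.
\end{equation*}
Hence $\log(1+c(p_1))=\sum_{j\geq 1}\frac1j\,h(y_1^j,\ldots,y_m^j)$.
By M\"obius inversion,
\begin{equation*}
h=\sum_{d\geq 1}\frac{\mu(d)}{d}\log\bigl(1+c(p_d)\bigr)
=\sum_{d,k\geq 1}\frac{\mu(d)}{dk}\ c[N]'_k\ p_d^{\,k}.
\end{equation*}
The terms with $dk=n$ give the first formula. The dimension is the
coefficient of $y_1\cdots y_n$, to which only $d=1$ contributes.
\qed
\end{pf}

\begin{exmp}{\rm
Removing the root of a tree shows that $c=t+\sum_k c^k$, where the
sum is over the allowed arities. Solving this for $N=2$ and for
$N=\omega$, we obtain the generating series
\begin{equation*}
\log\frac{3-\sqrt{1-4t}}{2}\qquad\text{and}\qquad
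\log\frac{5+t-\sqrt{1-6t+t^2}}{4}
\end{equation*}
of $\Prim\Mag$ and $\Prim\Mgom$.
}
\end{exmp}

\end{document}
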